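\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\pd}{\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Regularity and rigidity for INLS]{Regularity and rigidity for the inhomogeneous nonlinear Schr\"odinger equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which data in $H^s(\R)$, $s>1/2$, generate a local $H^s$ solution of
$$i\pd_tu+\pd_x^2u=\pm|x|^{-b}|u|^{p-1}u.$$
For $0<b<1$ and $p=2k+1$ the answer is: all data if $s<5/2-b$, exactly the odd data if $5/2-b\le s<p+5/2-b$, and only the zero datum if $s\ge p+5/2-b$. In the first two ranges the problem is locally well-posed on these data. At subcritical regularity, the classification extends to every real $p>1$ and every $b>0$ outside an explicit discrete set, the first range being absent when $b\ge1$. At both thresholds we compute the singular part of the solution and show that the endpoint Besov regularity is propagated. The proof rests on a smoothing argument in the time variable and on unique continuation from the singular point of the coefficient.
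\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{INLS}\tag{INLS}
\left\{\begin{aligned}
&i\pd_tu+\pd_x^2u=\lambda|x|^{-b}G(u),\qquad G(u)=|u|^{p-1}u,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
on the real line, with $b>0$, $p>1$, and $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing). The scaling of the equation preserves the $\dot H^{s_c}$ norm, where
$$s_c=\frac12+\gamma_c,\qquad \gamma_c=\frac{b-2}{p-1}.$$
The coefficient $|x|^{-b}$ can destroy the smoothness of a solution at once. Our aim is to decide, for each individual datum in $H^s$, whether this happens.

Genoud and Stuart \cite{GS} solved \eqref{INLS} in $H^1$ for $0<b<1$. The theory in fractional Sobolev spaces was begun by Guzm\'an \cite{Gu}. Campos, Correia and Farah \cite{CCF} obtained well-posedness in a range which in dimension one reads $\max\{0,s_c\}\le s<1-b$, and Inada \cite{In} treated more general coefficients. Cui, Li and Zhao \cite{CLZ} used Hardy's inequality to study odd $H^1$ solutions of the defocusing equation with $0<b<1$.

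The closest work to ours is that of Bai, Campos and Ning \cite{BCN}. For $0<b<1$ and $p=2k+1$ they proved local well-posedness in $H^s$ when
$$2-\frac b2<s<\frac52-b,$$
and showed that at $s=5/2-b$ there is no $C^{2k+1}$ flow map. They combine local smoothing with a normal form transformation \cite{Sh}, as Bai, Lian and Wu \cite{BLW} did for rough potentials. For $b=0$ and non-algebraic $p\ge3/2$, Pineau and Taylor \cite{PT} showed that the upper threshold is $p+5/2$. Negative results of this kind exhibit some bad data. They do not describe the good data, nor say whether a well-posed problem survives above the threshold.

To see what to expect, balance $\pd_x^2u$ against the nonlinearity near $x=0$. This produces a multiple of
$$G(u(t,0))\,|x|^{2-b}$$
in the solution, which just fails to lie in $H^{5/2-b}$. For an odd solution this term is absent, and the next one is a multiple of
$$G(\pd_xu(t,0))\,|x|^{p+2-b}\sgn x,$$
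which just fails to lie in $H^{p+5/2-b}$. There are then two things to prove. The first is that these terms are the only obstructions. The second is that their coefficients cannot vanish on a time interval, except for the obvious reasons.

For the first point we measure regularity in time, where the coefficient is constant. This idea goes back to Kato \cite{Ka} and Pecher \cite{Pe}. As in \cite{PT}, we separate the output at spatial frequency $N$ according to its time frequency. Time frequencies much smaller than $N^2$ are non-resonant and gain two derivatives, which is the normal form gain of \cite{BCN}. For the other time frequencies, a weighted estimate in the spirit of Kato and Yajima \cite{KY} gains a fixed fraction of a derivative. The regularity is then reached by a finite induction, with no smallness condition.

For the second point, suppose that $u(t,0)=0$ on a time interval. Then $u(t,x)+u(t,-x)$ has zero Cauchy data on the line $x=0$, and it solves a Schr\"odinger equation with a rough, singular, time-dependent potential. We show by unique continuation that it vanishes.

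Let $s>1/2$. An \emph{$H^s$ solution} on an interval $I$ is a function
$$u\in C(I;L^2)\cap L^\infty_{\rm loc}(I;H^s)\quad\text{with}\quad|x|^{-b}|u|^p\in L^1_{\rm loc}(I\times\R)$$
that satisfies the equation in the sense of distributions. The integrability condition is automatic when $b<1$. Let $\cD_s$ be the set of $u_0\in H^s(\R)$ for which an $H^s$ solution exists on $[0,T]$ for some $T>0$.

\begin{thm}\label{thm-main}
Let $\lambda=\pm1$, $b>0$, $p>1$ and $s>\max\{1/2,s_c\}$.
\begin{enumerate}
\item If $b<1$ and $s<\frac52-b$, then $\cD_s=H^s(\R)$.
\item If $s<p+\frac52-b$ and {\rm(1)} does not apply, then $\cD_s=H^s_{\rm odd}(\R)$. If $p$ and $p-b$ are both positive odd integers, this holds with no upper bound on $s$.
\item If $s\ge p+\frac52-b$, then $\cD_s=\{0\}$, provided that $p-b$ is not a positive odd integer and, in the defocusing case, that $\gamma_c\notin\{2,3,\dots\}$.
\end{enumerate}
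In cases {\rm(1)} and {\rm(2)} the problem is locally well-posed in $\cD_s$. That is, for each $R>0$ there is $T>0$ such that every $u_0\in\cD_s$ with $\|u_0\|_{H^s}\le R$ has exactly one $H^s$ solution on $[-T,T]$, and $u_0\mapsto u$ is H\"older continuous into $C([-T,T];H^s)$. Moreover, $u-e^{it\pd_x^2}u_0\in C([-T,T];H^{s+\delta})$ for some $\delta>0$.
\end{thm}

The provisos in (3) always hold for the parameters of \cite{BCN}. For example, for the cubic equation with $b=1/2$, the set $\cD_s$ is $H^s$ for $1/2<s<2$, is $H^s_{\rm odd}$ for $2\le s<5$, and is $\{0\}$ for $s\ge5$.

Our second theorem describes the solution at the two thresholds, at every time. Throughout the paper we treat two cases in parallel:
\begin{itemize}
\item[(A)] $0<b<1$, $\ \nu=-b$, $\ \Theta(x)=|x|^\nu$, $\ \kappa(t)=u(t,0)$;
\item[(B)] $0<b<p+1$, $\ u$ is odd in $x$, $\ \nu=p-b$, $\ \Theta(x)=|x|^\nu\sgn x$, $\ \kappa(t)=\pd_xu(t,0)$.
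\end{itemize}
In both cases $\nu>-1$. We put $s_*=\nu+5/2$, except that $s_*=\infty$ in case (B) when $p$ and $p-b$ are both positive odd integers. Fix an even function $\chi\in C_c^\infty(\R)$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and let
$$\Psi(x)=\frac{\chi(x)\,x^2\,\Theta(x)}{(\nu+1)(\nu+2)}.$$

\begin{thm}\label{thm-exp}
Assume {\rm(A)} or {\rm(B)}, with $\nu$ not a positive odd integer. Let $u$ be an $H^s$ solution on an open interval $I\ni0$ for some $s>\max\{1/2,s_c\}$, and let $u_0\in B^{s_*}_{2,\infty}$.
\begin{enumerate}
\item For some $\delta>0$,
$$u(t)-\lambda G(\kappa(t))\Psi-e^{it\pd_x^2}\big(u_0-\lambda G(\kappa(0))\Psi\big)\in C(I;H^{s_*+\delta}).$$
In particular $u\in L^\infty_{\rm loc}(I;B^{s_*}_{2,\infty})$.
\item If $u_0\in H^{s_*}$ and $t\ne0$, then $u(t)\in H^{s_*}$ if and only if $\kappa(0)=\kappa(t)=0$.
\item The zero set of $\kappa$ is closed and nowhere dense in $I$, unless $u$ is odd in case {\rm(A)}, or $u=0$ in case {\rm(B)}.
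\end{enumerate}
\end{thm}

The first proviso in Theorem \ref{thm-main}(3) cannot be dropped. If $\lambda=-1$ and $b=p-1<4$, and $\mathcal Q$ is the ground state of the classical equation in $\R^3$, then $e^{it}x\mathcal Q(|x|)$ is a Schwartz solution. When $\lambda=1$ and $\gamma_c=j\in\{2,3,\dots\}$, the equation has the smooth non-decaying solution $(j(j-1))^{1/(p-1)}x^j$, so there is no local obstruction either. Apart from the algebraic case included in (2), we do not determine $\cD_s$ for $s\ge p+5/2-b$ in these two families. We also do not know whether the set in Theorem \ref{thm-exp}(3) has measure zero.

Section \ref{sec2} contains the composition, linear and unique continuation estimates. In Section \ref{sec3} we estimate the nonlinear terms and prove both theorems.

\section{Preliminary}\label{sec2}

\subsection{Notation}\

$\bullet$ $A\lsm B$ means $A\le CB$ for a constant $C$. We write $S(t)=e^{it\pd_x^2}$, $\cL=i\pd_t+\pd_x^2$, $\cN(f)=\lambda|x|^{-b}G(f)$, $\langle t\rangle=(1+t^2)^{1/2}$ and $\Delta_hf(t)=f(t+h)-f(t)$. Derivatives of $G$ are those of a map on $\R^2$.

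$\bullet$ $N$ ranges over $1,2,4,\dots$, and $(\tau,\xi)$ is dual to $(t,x)$. The multipliers $P_{\le N}$ and $Q_{\le N}$ have symbols $\chi(\xi/N)$ and $\chi(\tau/N^2)$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $P_{>N}=1-P_{\le N}$, and likewise for $Q$. Also $\|f\|_{B^r_{q,\infty}}=\sup_NN^r\|P_Nf\|_{L^q}$.

$\bullet$ Fix $s>\max\{1/2,s_c\}$ and one of the cases (A), (B). In case (B), the solutions and forcing terms in Sections \ref{sec-lin} and \ref{sec-trunc}--\ref{sec-reg} are odd in $x$. If $b<2$, let $\gamma=0$. Otherwise fix $\gamma$ with $\gamma_c<\gamma<\min\{1,s-\frac12,\frac b{p-1}\}$. Then
$$a:=b-(p-1)\gamma\in(0,2),$$
and $a<1$ in case (A). By Sobolev embedding, with $f(0)=0$ if $\gamma>0$,
\begin{equation}\label{emb}
|f(x)|\le C_\sigma|x|^\gamma\|f\|_{H^\sigma},\qquad\sigma>\tfrac12+\gamma.
\end{equation}

$\bullet$ With $W=|x|^{-a/2}$, we define
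\begin{gather*}
\|u\|_{X^\sigma}=\|u\|_{L^\infty_tH^\sigma_x}+\|Wu\|_{L^2_xH^{\sigma/2}_t},\qquad X=X^0,\qquad\|F\|_Y=\|W^{-1}F\|_{L^2_{t,x}}.
\end{gather*}
$X(J)$ and $Y(J)$ are the versions of $X$ and $Y$ on a time interval $J$. We write $u\in X^\sigma_{\rm loc}(I)$ if $\eta u\in X^\sigma$ for all $\eta\in C_c^\infty(I)$.

\subsection{Useful lemmas}

\begin{lem}\label{lem-known}
The following inequalities hold.
\begin{enumerate}
\item $\||x|^{-r}f\|_{L^2}\lsm\|f\|_{H^r}$ for $0\le r<\frac12$, and for $0\le r<\frac32$ if $f$ is odd.
\item $\|f/x\|_{H^{r-1}}\lsm\|f\|_{H^r}$ if $r\ge1$ and $f(0)=0$.
\item $\|\pd_xS(t)f\|_{L^\infty_xL^2_t}\lsm\|f\|_{H^{1/2}}$.
\item $\|S(t)f\|_{L^2_xL^\infty_t([0,1])}\lsm\|f\|_{H^r}$ for $r>\frac12$.
\end{enumerate}
\end{lem}

Part (1) is Hardy's inequality, applied for odd $f$ to $f(|y|)/|y|$ on $\R^3$. Part (2) follows from $f(x)/x=\int_0^1f'(\theta x)\dd\theta$. For (3) see \cite{KPV}, and for (4) see \cite{Sj}.

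Estimates like the next one originate with Bourdaud and Meyer \cite{BM} and Oswald \cite{Os}, and a related one for complex functions is proved in \cite{PT}. We need the exact dependence on $\|f\|_{L^\infty}$, so we give a proof. As in \cite{Os,PT}, it compares $f$ with affine functions.

\begin{lem}[Composition]\label{lem-comp}
If $0\le m<p+\frac12$, or if $m\ge0$ and $p$ is an odd integer, then for $f:\R\to\mathbb C$,
$$\|G(f)\|_{B^m_{2,\infty}}\lsm\|f\|_{L^\infty}^{p-1}\|f\|_{H^m}.$$
\end{lem}

\begin{proof}
If $m\le1$, or if $p$ is an odd integer, this is classical, even with $H^m$ on the left. Let $1<m<p+\frac12$.

For a compact interval $J$, let $E^k_J(f)$ be the distance in $L^\infty(J)$ from $f$ to the polynomials of degree less than $k$. For $1<q<\infty$ and $1/q<r<k$,
\begin{equation}\label{approx}
\|E^k_{[t,t+h]}(f)\|_{L^q_t}\lsm h^r\|f\|_{B^r_{q,\infty}},\qquad
\big\|\sup\nolimits_{[t,t+1]}|f|\big\|_{L^q_t}\lsm\|f\|_{B^r_{q,\infty}}.
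\end{equation}
Indeed, $\|\sup_{[t,t+h]}|g|\|_{L^q_t}^q\lsm\|g\|_q^q+h\|g\|_q^{q-1}\|g'\|_q$. By Taylor's formula and Bernstein's inequality, $P_Nf$ therefore contributes $O(\min\{(hN)^k,(hN)^{1/q}\}\|P_Nf\|_q)$ to the first norm and $O(N^{1/q}\|P_Nf\|_q)$ to the second. It remains to sum in $N$.

Now take $q=2p$ and $r=m/p$, so that $1/q<r<1+1/q$. Let $K=\|f\|_{B^r_{q,\infty}}$. By H\"older's inequality, $K^p\lsm\|f\|_{L^\infty}^{p-1}\|f\|_{H^m}$. Define
$$\alpha_J=\max_J|f|,\qquad\beta_J=\max_{t,t'\in J}|f(t)-f(t')|,\qquad\Phi_J=\beta_J^2/\alpha_J,$$
with $\Phi_J=0$ if $\alpha_J=0$. Since $\beta_J\le2\alpha_J$, the quantity $\Phi_J$ is a Lipschitz function of $f\in C(J)$, with an absolute constant.

Divide $J$ into $L$ equal intervals $J_i$. We claim that
\begin{equation}\label{rec}
\Big(\sum_{i=1}^L\Phi_{J_i}^q\Big)^{1/q}\le C_0L^{-1}\Phi_J+C_LE^2_J(f),
\end{equation}
with $C_0$ independent of $L$. By the Lipschitz property we may assume that $f$ is affine, and then $\beta_{J_i}=\beta_J/L$. If $\alpha_J\ge2\beta_J$, then $\alpha_{J_i}\ge\alpha_J/2$, so $\Phi_{J_i}\le2L^{-2}\Phi_J$ and \eqref{rec} follows. Otherwise $\beta_J\le2\Phi_J$. As $|f(t)|\ge|f'||t-t_0|$ for some real $t_0$, we can number the intervals so that $\alpha_{J_i}\gtrsim i\beta_{J_i}$. Then $\Phi_{J_i}\lsm(iL)^{-1}\Phi_J$, and \eqref{rec} follows again.

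Let $\Sigma(h)=\|\Phi_{[t,t+h]}\|_{L^q_t}$. Integrating \eqref{rec} over the translates of $J$ and using \eqref{approx}, we get
$$\Sigma(h)\le C_0L^{-1-1/q}\Sigma(Lh)+C_Lh^rK,\qquad\Sigma(1)\lsm K.$$
Fix $L$ with $C_0L^{r-1-1/q}\le\frac12$. By induction, $\Sigma(h)\lsm h^rK$ for $h=1,L^{-1},L^{-2},\dots$.

Finally, fix an integer $k\ge2p$. We claim that
\begin{equation}\label{EG}
E^{k^2}_J(G(f))\lsm\alpha_J^{p-1}E^k_J(f)+\Phi_J^p.
\end{equation}
If $\beta_J\ge\alpha_J/2$, then $|G(f)|\le(4\Phi_J)^p$ on $J$. Otherwise, let $\mathcal T$ be the Taylor polynomial of $G$ of degree $k-1$ at a point of $f(J)$ of modulus $\alpha_J$. On $J$ we have $|G(f)-\mathcal T(f)|\lsm\alpha_J^{p-k}\beta_J^k\le\Phi_J^p$. A polynomial $\pi$ realizing $E^k_J(f)$ satisfies $|\pi|\le2\alpha_J$ on $J$, so $|\mathcal T(f)-\mathcal T(\pi)|\lsm\alpha_J^{p-1}E^k_J(f)$. Since $\mathcal T(\pi)$ has degree less than $k^2$, this proves \eqref{EG}.

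For $h$ as above and $0<h'\le h/k^2$, \eqref{EG} and \eqref{approx} give
$$\|\Delta_{h'}^{k^2}G(f)\|_{L^2}\lsm h^m\|f\|_{L^\infty}^{p-1}\|f\|_{H^m}+\Sigma(h)^p\lsm h^m\|f\|_{L^\infty}^{p-1}\|f\|_{H^m}.$$
The lemma follows from the characterization of $B^m_{2,\infty}$ by differences.
\end{proof}

\begin{lem}[Multiplication by $\Theta$]\label{lem-prod}
We have $\chi\Theta\in H^r$ for $r<\nu+\frac12$. If $m>\frac12$ and $\alpha=\min\{\frac12,m-\frac12\}$, then
$$\|\chi\Theta\,(g-g(0))\|_{H^r}\lsm\|g\|_{H^m}\qquad\text{for }r\le m,\quad r<\nu+\tfrac12+\alpha.$$
\end{lem}

\begin{proof}
We may assume $r>-\frac12$. Let $\psi(x)=\chi(x)-\chi(2x)$. Then
$$\chi\Theta\,(g-g(0))=\sum_NN^{-\nu}\varphi_N(Nx),\qquad\varphi_N(y)=\psi(y)\Theta(y)\big(g(y/N)-g(0)\big).$$
The function $(P_{>N}g)(\cdot/N)$ has $H^m$ norm $O(N^{1/2-m}\|g\|_{H^m})$. Since $H^m\subset C^\alpha$, every derivative of positive order of $(P_{\le N}g)(\cdot/N)$ is $O(N^{-\alpha}\|g\|_{H^m})$. Hence $\|\varphi_N\|_{H^m}\lsm N^{-\alpha}\|g\|_{H^m}$. For $\varphi$ supported in $[-2,2]$ and $-\frac12<r\le m$, we have $\|\varphi(N\cdot)\|_{H^r}\lsm N^{r-1/2}\|\varphi\|_{H^m}$. Summing in $N$ gives the second assertion. The first follows in the same way, with $\varphi_N=\psi\Theta$.
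\end{proof}

\subsection{Smoothing and the normal form}\label{sec-lin}

For $\mu\ge1$ let
$$\cR_\mu F(t)=-i\int_{-\infty}^te^{-\mu(t-t')}S(t-t')F(t')\dd t',\qquad\cR=\cR_1.$$
This is the Fourier multiplier with symbol $(i\mu-\tau-\xi^2)^{-1}$. By Hardy's inequality $Y\subset L^2_tH^{-1}_x$, where in case (B) an element of $Y$ acts on the odd part of a test function. So $\cR_\mu$ is defined on $Y$.

\begin{lem}[Smoothing]\label{lem-smooth}
There is $\delta_0>0$ with the following property. If the time frequencies of $F\in Y$ lie in $\{|\tau|\ge\Lambda\}$, where $\Lambda\ge0$, then $\cR_\mu F\in C(\R;L^2)$ and
\begin{equation}\label{smooth}
\|\cR_\mu F\|_X\lsm(\mu+\Lambda)^{-\delta_0/2}\|F\|_Y.
\end{equation}
If $a<1$ and $F$ vanishes for $|x|>1$, one can take $\delta_0=\frac12$. Moreover, for $\sigma\ge0$ and $\eta\in C_c^\infty(\R)$,
\begin{equation}\label{free}
\|e^{-t}S(t)f\|_{X([0,\infty))}\lsm\|f\|_{L^2},\qquad\|\eta(t)S(t)f\|_{X^\sigma}\lsm\|f\|_{H^\sigma}.
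\end{equation}
\end{lem}

\begin{proof}
After a Fourier transform in time, $-\cR_\mu$ becomes $R=(-\pd_x^2-k^2)^{-1}$, where $k^2=i\mu-\tau$ and $\operatorname{Im}k>0$. Its kernel is $\frac i{2k}e^{ik|x-y|}$. On odd functions, viewed as functions on $(0,\infty)$, the kernel is
\begin{equation}\label{kernel}
R(x,y)=\frac12\int_{|x-y|}^{x+y}e^{ikr}\dd r,\qquad|R(x,y)|\le\min\{x,y,|k|^{-1}\}.
\end{equation}
Take $\theta=0$ if $a<1$, and $a-1<\theta<1$ otherwise. In both cases (A) and (B), the kernel is bounded by $|xy|^{\theta/2}|k|^{\theta-1}$.

For $L\ge1$ put $W_1=W\one_{|x|\le L}$ and $W_2=W-W_1$. Estimating the Hilbert--Schmidt norm, we find $\|W_1RW_1\|\lsm L^2|k|^{\theta-1}$. If $v=RW_1g$, then $v\in H^1$ and $\mu\|v\|_2^2=|\operatorname{Im}\langle W_1g,v\rangle|$. Hence $\|RW_1\|^2\le\|W_1RW_1\|$, and the same bound holds for the transpose $W_1R$. Finally, $\|W_2RW_2\|\le L^{-a}$. With $L=|k|^{(1-\theta)/4}$ we obtain $\|WRW\|\lsm|k|^{-2\delta_0}$ for some $\delta_0>0$.

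By Plancherel's theorem, $v=\cR_\mu F$ satisfies $\|Wv\|_{L^2_{t,x}}\lsm(\mu+\Lambda)^{-\delta_0}\|F\|_Y$. The energy identity and a density argument give $v\in C(\R;L^2)$ and
$$\|v\|_{L^\infty_tL^2_x}^2\le2\iint|F||v|\dd x\dd t\le2\|F\|_Y\|Wv\|_{L^2_{t,x}}.$$
This proves \eqref{smooth}. For the assertion with $\delta_0=\frac12$, take $L=1$ and use $\|W_1RW_1\|\lsm|k|^{-1}$ and $\|RW_1\|\lsm|k|^{-1/2}$.

From \eqref{smooth} we get $\|\int_0^1S(-t)F\dd t\|_2\lsm\|F\|_Y$. By duality, $\|S(t)f\|_{X([0,1])}\lsm\|f\|_2$. Summation over unit intervals gives the first bound in \eqref{free}. The second follows for even integers $\sigma$ by differentiating in $t$, and in general by interpolation.
\end{proof}

\begin{lem}[Normal form]\label{lem-nf}
Let $Q$ have symbol $\psi(\tau/N^2)$, where $\psi$ is smooth and supported in $[-2,2]$. For $|\xi|\ge2N$, the spatial Fourier transform of $Q\cR F$ equals $\int k_\xi(t')\widehat F(t-t',\xi)\dd t'$, where
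$$|k_\xi(t)|\lsm\xi^{-2}N^2\langle N^2t\rangle^{-3},\qquad\int k_\xi(t)\dd t=\frac{\psi(0)}{i-\xi^2}.$$
In particular, on functions with spatial frequencies $|\xi|\ge2N$, the operator $Q\cR$ is bounded from $L^q_tH^r_x$ to $L^q_tH^{r+2}_x$, uniformly in $N$, for $1\le q\le\infty$ and $r\in\R$.
\end{lem}

\begin{proof}
The function $k_\xi$ is the inverse Fourier transform in $\tau$ of $\psi(\tau/N^2)/(i-\tau-\xi^2)$. This symbol is supported in $|\tau|\le2N^2\le\xi^2/2$, so its $j$-th derivative is $O(\xi^{-2}N^{-2j})$. The last assertion follows from Minkowski's inequality.
\end{proof}

\subsection{Unique continuation}

Uniqueness theorems for Schr\"odinger equations with solutions supported in a half-space are known for less singular potentials; see \cite{Zh,IK}. We need any singularity weaker than $|x|^{-2}$. The second step below is the usual commutator proof of a Carleman inequality, as in \cite{EKPV}, with a weight adapted to the singularity.

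\begin{lem}\label{lem-uc}
Let $I$ be a bounded open interval and $1\le\omega<2$. Suppose that $w\in L^\infty(I;L^2\cap L^\infty)$ vanishes for $x<0$, that $\|w(\cdot,x)\|_{L^2(I)}\lsm x$ for $x>0$, and that the distribution $\cL w$ on $I\times\R$ is a function with
$$|\cL w|\lsm(1+|x|^{-\omega})|w|.$$
Then $w=0$.
\end{lem}

\begin{proof}
\emph{Step 1: higher order vanishing.} Let $z=\eta w$ with $\eta\in C_c^\infty(I)$, and let $H=\cL z$. We claim that
\begin{equation}\label{side}
\|z(\cdot,x)\|_{L^2_t}\lsm x\int_0^\infty e^{-y/x}\|H(\cdot,y)\|_{L^2_t}\dd y,\qquad x>0.
\end{equation}
The Fourier transforms in time satisfy $\pd_x^2\tilde z-\tau\tilde z=\tilde H$. Here $\tilde z(\tau,\cdot)\in L^2$ and $\tilde H(\tau,\cdot)\in L^1+L^2$, and both vanish for $x<0$. Therefore
\begin{align*}
\tilde z(\tau,x)&=\int_0^x\frac{\sinh(\sqrt\tau(x-y))}{\sqrt\tau}\tilde H(\tau,y)\dd y&&\text{for all }\tau,\\
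\tilde z(\tau,x)&=-\frac1{2\sqrt\tau}\int_0^\infty e^{-\sqrt\tau|x-y|}\tilde H(\tau,y)\dd y&&\text{for }\tau>0.
\end{align*}
Use the first formula if $\tau\le x^{-2}$ and the second if $\tau>x^{-2}$. In either case the kernel is $O(xe^{-y/x})$, and \eqref{side} follows from Minkowski's inequality and Plancherel's theorem.

Suppose that $\|\eta w(\cdot,x)\|_{L^2_t}\lsm_\eta x^\theta$ for every $\eta$, where $\theta\ge1$. Then $\|H(\cdot,y)\|_{L^2_t}\lsm y^{\theta-\omega}+\one_{y\ge1}$, and \eqref{side} improves $\theta$ to $\theta+2-\omega$. After finitely many steps $\theta\ge2$. Thus $x^{-\omega}z$ and $\cL z$ belong to $L^2(\R^2)$.

\emph{Step 2: a Carleman inequality.} Let $\epsilon=(4-2\omega)/3\in(0,1)$, let $K,\Lambda>0$, and put $\phi=-\Lambda(x^\epsilon+Kt^2)$. We claim that, with norms in $L^2(\R^2)$,
\begin{equation}\label{carl}
4\epsilon^3(1-\epsilon)\Lambda^3\|x^{-\omega}e^\phi z\|^2\le\|e^\phi\cL z\|^2+2K\Lambda\|e^\phi z\|^2.
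\end{equation}
Convolve $z$ with mollifiers supported in $\{x>0\}$. Since $e^\phi\le1$, Fatou's lemma reduces \eqref{carl} to the case where $z\in H^\infty(\R^2)$ has compact support in time and vanishes for $x\le c$, with $c>0$. Put $v=e^\phi z$. Then $e^\phi\cL z=\mathcal Sv+\mathcal Av$, where
$$\mathcal S=i\pd_t+\pd_x^2+\phi_x^2,\qquad\mathcal A=-2\phi_x\pd_x-\phi_{xx}-i\phi_t$$
are symmetric and antisymmetric. As $\phi_{tx}=0$,
$$\|e^\phi\cL z\|^2\ge\langle[\mathcal S,\mathcal A]v,v\rangle=\iint4\phi_{xx}|v_x|^2+\big(4\phi_x^2\phi_{xx}-\phi_{xxxx}+\phi_{tt}\big)|v|^2.$$
We have $\phi_{xx}=\Lambda\epsilon(1-\epsilon)x^{\epsilon-2}$ and $\phi_{xxxx}=(2-\epsilon)(3-\epsilon)x^{-2}\phi_{xx}$. Hardy's inequality
$$4\int x^{\epsilon-2}|v_x|^2\dd x\ge(3-\epsilon)^2\int x^{\epsilon-4}|v|^2\dd x$$
shows that the term with $|v_x|^2$ dominates the term with $\phi_{xxxx}$. The other two terms give \eqref{carl}.

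\emph{Step 3: conclusion.} By translation, it suffices to assume $0\in I$ and to show that $w$ vanishes for $t$ near $0$. Take $\eta=1$ on $[-d,d]$. Given $\ell>1$, put $K=\ell^\epsilon/d^2$, and insert $|\cL z|\lsm(1+x^{-\omega})|z|+|\eta'w|$ into \eqref{carl}. For large $\Lambda$, the terms containing $z$ on $\{x\le\ell\}$ are absorbed by the left side. The remaining terms are supported where $x\ge\ell$ or $|t|\ge d$, and there $\phi\le-\Lambda\ell^\epsilon$. Hence
$$\|x^{-\omega}e^{\phi+\Lambda\ell^\epsilon}z\|\le C$$
with $C$ independent of $\Lambda$. Letting $\Lambda\to\infty$, we find $z=0$ on $\{x^\epsilon<\ell^\epsilon(1-t^2/d^2)\}$. Now let $\ell\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-exp}}\label{sec3}

\subsection{A truncated equation}\label{sec-trunc}

For $M>0$, let $\Pi_x$ be the nearest point projection of $\mathbb C$ onto the disc $\{|z|\le M|x|^\gamma\}$, and put $\cN_M(f)=\lambda|x|^{-b}G(\Pi_xf)$. Then $\cN_M(f)=\cN(f)$ if $|f|\le M|x|^\gamma$, and
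\begin{equation}\label{lip}
|\cN_M(f)-\cN_M(g)|\le pM^{p-1}|x|^{-a}|f-g|,\qquad|\cN_M(f)|\le M^p|x|^{\gamma-a}.
\end{equation}
We consider the equation
\begin{equation}\label{trunc}
u(t)=S(t)u_0-i\int_0^tS(t-t')\cN_M(u(t'))\dd t'.
\end{equation}

\begin{lem}\label{lem-L2}
Let $u_0\in L^2$ and let $J\ni0$ be a compact interval. Then \eqref{trunc} has a unique solution in $X(J)$. It belongs to $C(J;L^2)$, and two solutions satisfy
\begin{equation}\label{L2lip}
\|u-\tilde u\|_{X(J)}\le C(M,J)\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
Any bounded $u\in C(J;L^2)$ with $|u|\le M|x|^\gamma$ and $\cN(u)\in L^1_{\rm loc}(J\times\R)$ that solves \eqref{INLS} in distributions coincides with this solution.
\end{lem}

\begin{proof}
By time reversal we may take $J=[0,T]$. After multiplication by $e^{-\mu t}$, the integral term becomes $\cR_\mu(\one_Je^{-\mu t}\cN_M(u))$. By \eqref{lip} and Lemma \ref{lem-smooth}, for large $\mu=\mu(M)$ the right side of \eqref{trunc} is a contraction for the norm $\|e^{-\mu t}u\|_{X(J)}$. This gives the first assertions.

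For the last one, note that $|x|^a|\cN(u)|^2\le M^{p-1}|x|^{-b}|u|^{p+1}\in L^1(J\times\R)$. Thus $\cN(u)\in Y(J)\subset L^2_tH^{-1}_x$. Hence Duhamel's formula \eqref{trunc} holds, and $u\in X(J)$ by Lemma \ref{lem-smooth}.
\end{proof}

By \eqref{emb}, it follows that $H^s$ solutions are unique in case (A), and that odd $H^s$ solutions are unique in case (B).

\subsection{Non-resonant terms}

In view of Lemma \ref{lem-nf}, these terms only require an estimate at fixed time. Put
$$\rho_0=\min\{2,\tfrac52+\gamma-a\},\qquad\delta_1=\min\{\tfrac12,2-a\},$$
so that $\rho_0\ge\frac12+\gamma+\delta_1$.

\begin{lem}\label{lem-space}
The following statements hold, with bounds that depend on $f$ only through $M$ and the indicated norm.
\begin{enumerate}
\item If $f\in L^2$, then $\cN_M(f)\in H^{\rho-2}$ for $\rho<\rho_0$.
\item If $f\in H^\sigma$, $\sigma\ge0$, and $|f|\le M|x|^\gamma$, then $\cN(f)\in H^{\rho-2}$ for $\rho<\min\{\sigma+\delta_1,s_*\}$.
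\item If $s_*<\infty$ and $f\in H^\sigma$ with $\sigma>\max\{\frac32,s_*-1\}$, then
$$\cN(f)-\lambda G(\kappa_f)\chi\Theta\in H^{s_*-2+\delta}$$
for some $\delta>0$ independent of $f$. Here $\kappa_f=f(0)$ in case {\rm(A)} and $\kappa_f=f'(0)$ in case {\rm(B)}.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lip}, $\cN_M(f)$ lies in $L^2(\{|x|\ge1\})$ and is $O(|x|^{\gamma-a})$. The dual form of Lemma \ref{lem-known}(1) gives $\cN_M(f)\in H^{-r}$ whenever $r\ge0$ and $r>a-\gamma-\frac12$. This proves (1), and also (2) for $\sigma\le\frac12+\gamma$.

In case (B) with $\frac12+\gamma<\sigma\le\frac32$, we have $|\cN(f)|\lsm|x|^{-a}|f|\lsm|x|^{\theta-a}$ for $0\le\theta<\sigma-\frac12$. The same argument allows any $\rho<\min\{2,\sigma+2-a\}$, which proves (2) in this range.

In the remaining ranges we write
\begin{equation}\label{split}
\lambda\cN(f)=g(0)\chi\Theta+\chi\Theta\,(g-g(0))+(1-\chi)|x|^{-b}G(f).
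\end{equation}
In case (A), with $\sigma>\frac12$, we have $g=G(f)\in H^m$ for $m=\min\{\sigma,1\}>\frac12>\nu+\frac12$. In case (B), with $\sigma>\frac32$, we have $g=G(f/x)$. By Lemmas \ref{lem-known}(2) and \ref{lem-comp}, both $g$ and $G(f)$ then lie in $H^m$ for every $m<\min\{\sigma-1,p+\frac12\}$. Since $s_*-2=\nu+\frac12<p+\frac12$ when $s_*$ is finite, Lemma \ref{lem-prod} applied to \eqref{split} gives (2) and (3). If $s_*=\infty$, then $G$ and $\Theta$ are polynomials, and \eqref{split} gives $\cN(f)\in H^{\sigma-1}$.
\end{proof}

\subsection{Resonant terms}

Let $u$ solve \eqref{trunc} on a bounded open interval $I\ni0$. We treat two situations together. In general we put $\bar s=\rho_0$. If $|u|\le M|x|^\gamma$ on $I\times\R$, we put $\bar s=s_*$. For $\eta\in C_c^\infty(I)$ with $0\le\eta\le1$, let
$$F=e^{-t}\cN_M(\eta u),\qquad v=\cR F.$$
On any interval containing $0$ on which $\eta=1$, equation \eqref{trunc} reads
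\begin{equation}\label{rep}
u(t)=S(t)\big(u_0-v(0)\big)+e^tv(t).
\end{equation}

\begin{lem}\label{lem-time}
There is $\delta_2\in(0,\delta_1]$, independent of $\sigma$, such that if $0\le\sigma<\bar s$ and $u\in X^\sigma_{\rm loc}(I)$, then
$$\|Q_Nv\|_X\lsm N^{-\sigma-\delta_2}.$$
The implicit constant depends on $u$ only through $M$ and $\|\eta u\|_{X^\sigma}$.
\end{lem}

\begin{proof}
\emph{Step 1: the main range.} If $\sigma\le2$, we apply \eqref{lip} in $H^{\sigma/2}_t$ for each fixed $x$ and get
\begin{equation}\label{QF}
\|Q_NF\|_Y\lsm N^{-\sigma}\|\eta u\|_{X^\sigma}.
\end{equation}
Suppose that $\sigma>2$. Then $|u|\le M|x|^\gamma$, and $F=\cN(w)$ with $w=e^{-t/p}\eta u$. If $\sigma<2p+1$ or $s_*=\infty$, Lemma \ref{lem-comp} in the time variable gives
$$|x|^{a/2}\|Q_NF(\cdot,x)\|_{L^2_t}\lsm N^{-\sigma}|x|^{a/2-b+(p-1)\gamma}\|w(\cdot,x)\|_{H^{\sigma/2}_t}.$$
The power of $|x|$ on the right is $-a/2$, so \eqref{QF} holds again. Together with \eqref{smooth}, it gives $\|Q_Nv\|_X\lsm N^{-\sigma-\delta_0}$. This finishes the proof unless we are in case (B) with $p+b<\frac32$.

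\emph{Step 2: reductions for small powers.} Let $2p+1\le\sigma<s_*=p+\frac52-b$ and $N\ge2$. Then $\gamma=0$, $a=b<\frac12$, $p<\frac32$, and $m:=\sigma/2\in(\frac32,2)$.

For the part of $F$ in $\{|x|\le1\}$, use \eqref{QF} with an exponent just below $2p+1$, and \eqref{smooth} with $\delta_0=\frac12$. Since $2p+\frac32>s_*+b$, this part contributes $O(N^{-s_*-b})$. We may therefore replace $F$ and $w$ by their restrictions to $\{|x|>1\}$. As $\sigma>3$, the equation shows that $w$ and $\pd_tw$ are then bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$.

Let $h=N^{-2}$. We have $Q_N=N^{-2}Q\Delta_h\pd_t$, where $Q$ has symbol $\psi(\tau/N^2)$ and
$$\psi(r)=\frac{\chi(r)-\chi(4r)}{ir(e^{ir}-1)}$$
is smooth and supported in $\frac14\le|r|\le2$. We shall split $\Delta_h\pd_tF=A+B$.

\emph{Step 3: the splitting.} Fix $x$ and let $f=w(\cdot,x)\in H^m\subset C^1$. For a dyadic interval $J$ with $h\le|J|\le1$, let $J^*$ be the closure of $J\cup(J+|J|)$, and put
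$$d_J=\max_{J^*}|f'|,\qquad o_J=\max_{t,t'\in J^*}|f'(t)-f'(t')|.$$
Call $J$ \emph{flat} if $d_J>2o_J$, and let $\mathcal F_x$ be the family of maximal flat intervals. If $J\in\mathcal F_x$ and $|J|<1$, its parent $\hat J$ is not flat, so $d_J\le2o_{\hat J}$. Applying \eqref{approx} to $f'$ with $k=1$, $q=2$ and $r=m-1$, we get
\begin{equation}\label{osc}
\sum_{|J|=\ell}o_J^2+\sum_{J\in\mathcal F_x,\ |J|=\ell}d_J^2\lsm\ell^{2m-3}\|f\|_{H^m}^2.
\end{equation}
Define
$$B_J=\lambda|x|^{-b}\,\one_{\{J\in\mathcal F_x\}}\one_J(t)\,\big(\Delta_h[G'(f)]\big)f',\qquad B=\sum_JB_J,\qquad A=\Delta_h\pd_tF-B.$$
These functions are odd in $x$.

Let $J$ be the dyadic interval of length $h$ that contains $t$. If $t$ lies in a flat interval, then $A=\lambda|x|^{-b}G'(f(t+h))\Delta_hf'(t)$. If not, then $d_J\le2o_J$. In both cases $|A|\lsm|x|^{-b}o_J$. So \eqref{osc} gives $\|A\|_Y\lsm h^{m-1}$, and by \eqref{smooth},
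$$N^{-2}\|Q\cR A\|_X\lsm N^{-\sigma-\delta_0}.$$
Since $|B|\lsm|\pd_tw|$, Lemma \ref{lem-nf} and Hardy's inequality give
$$N^{-2}\|P_{>2N}Q\cR B\|_X\lsm N^{-4+b/2}\le N^{-s_*-b/2}.$$

\emph{Step 4: the low spatial frequencies of $B$.} Choose $q\in(1,2)$ with $2-p<\frac1q<2-p+\frac b4$. Let $J$ be flat, with $|J|=\ell$. For a unimodular constant $\zeta$ we have $\operatorname{Re}(\zeta f')\ge d_J/2$ on $J^*$. Hence $|f(t)|\ge\frac12d_J|t-t_J|$ on $J^*$, for some $t_J\in J^*$. It follows that $G'(f)$ is absolutely continuous on $J^*$, with
$$|\pd_t[G'(f)]|\lsm|f|^{p-2}|f'|\lsm d_J^{p-1}|t-t_J|^{p-2}.$$
As $d_J\lsm1$, we obtain $\|B_J(\cdot,x)\|_{L^q_t}\lsm|x|^{-b}h\,d_J\,\ell^{p-2+1/q}$. Only $O(\ell^{-1})$ intervals of length $\ell$ meet the support of $\eta$. By \eqref{osc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{BJ}
\sum_{|J|=\ell}\|B_J\|_{L^2_xL^q_t}\lsm h\,\ell^{m+p-4+1/q}.
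\end{equation}

Rescale Lemma \ref{lem-known}(4) to the interval $J$, and interpolate it with the conservation of the $L^2$ norm. Since $N\sqrt\ell\ge1$ and $\frac1q-\frac12<\frac32-p+\frac b4$, this gives
$$\|S(t)P_{\le2N}g\|_{L^2_xL^{q'}_t(J)}\lsm\ell^{1-1/q}(N\sqrt\ell)^{\frac32-p+\frac b4}\|g\|_{L^2}.$$
By duality, $\|P_{\le2N}\cR B_J\|_{L^\infty_tL^2_x}$ is bounded by the same factor times $\|B_J\|_{L^2_xL^q_t}$. The function $P_{\le2N}\cR B_J$ vanishes before $J$. After $J$ it is a damped free solution, so \eqref{free} controls its weighted norm. On $J$, Hardy's inequality controls the weighted norm at the cost of a factor $\ell^{1/2}N^{b/2}\le(N\sqrt\ell)^{b/2}$. Thus
$$\|P_{\le2N}\cR B_J\|_X\lsm\ell^{1-1/q}(N\sqrt\ell)^\beta\|B_J\|_{L^2_xL^q_t},\qquad\beta=\tfrac32-p+\tfrac{3b}4.$$
Combining this with \eqref{BJ} and summing over dyadic $\ell$, we conclude that
\begin{align*}
N^{-2}\|P_{\le2N}Q\cR B\|_X&\lsm N^{-4}\sum_{N^{-2}\le\ell\le1}(N\sqrt\ell)^\beta\ell^{m+p-3}\\
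&\lsm\big(N^{-s_*-b/4}+N^{-\sigma-2(p-1)}\big)\log N.
\end{align*}
Since $\sigma<s_*$, each contribution gains a power of $N$ that is independent of $\sigma$.
\end{proof}

\subsection{Regularity and boundary terms}\label{sec-reg}

\begin{lem}\label{lem-boot}
Let $u$, $I$ and $\bar s$ be as above, and let $u_0\in H^\sigma$ with $0\le\sigma<\bar s$. Then $u\in X^\sigma_{\rm loc}(I)$, and
$$u-S(t)u_0\in C(I;H^\rho)\qquad\text{for }\rho<\min\{\sigma+\delta_2,\bar s\}.$$
On compact subintervals, the bounds depend on $u$ only through $M$ and $\|u_0\|_{H^\sigma}$.
\end{lem}

\begin{proof}
Suppose that $u\in X^{\sigma'}_{\rm loc}(I)$ for some $\sigma'\in[0,\sigma]$. This is true for $\sigma'=0$ by Lemma \ref{lem-L2}. Let $0<\rho<\min\{\sigma'+\delta_2,\bar s\}$. For $N\ge4$, Lemmas \ref{lem-nf}, \ref{lem-space} and \ref{lem-time} give
$$\|P_Nv\|_{L^\infty_tL^2_x}\lsm\|Q_{>N/4}v\|_X+N^{-2}\|P_NF\|_{L^\infty_tL^2_x}\lsm N^{-\rho}.$$
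Together with Lemma \ref{lem-time}, this shows that $v\in X^\rho\cap C(\R;H^\rho)$ for every such $\rho$. By \eqref{rep} and \eqref{free}, $u\in X^{\min\{\rho,\sigma\}}_{\rm loc}(I)$. After finitely many steps we reach $\sigma'=\sigma$, and one more step gives the second assertion.
\end{proof}

The next lemma controls odd solutions near $x=0$.

\begin{lem}\label{lem-trace}
In case {\rm(B)}, let $u\in L^\infty(J;H^{1/2}\cap L^\infty)$ solve \eqref{trunc} on a compact interval $J$, with $|u|\le M|x|^\gamma$. Then $\|u(\cdot,x)\|_{L^2(J)}\lsm|x|$. In particular, $\cN(u)\in L^1_{\rm loc}(J\times\R)$.
\end{lem}

\begin{proof}
We may take $J=[0,T]$. Let $n(x)=\|u(\cdot,x)\|_{L^2(J)}$ for $x>0$. For odd $f$, Lemma \ref{lem-known}(3) gives $\|S(t)f(x)\|_{L^2_t}\lsm x\|f\|_{H^{1/2}}$. This handles the free term in \eqref{trunc}. By Minkowski's inequality, it also handles the forcing $(1-\chi)\cN(u)\in L^\infty_tH^{1/2}_x$. For $\chi\cN(u)$ we use \eqref{kernel} and Plancherel's theorem. Altogether,
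$$n(x)\lsm x+\int_0^2\min\{x,y\}\,y^{-a}n(y)\dd y.$$
Suppose that $n(y)\lsm y^\theta$ on $(0,2]$, which is true for $\theta=0$. If $\theta>a-1$, we get $n(x)\lsm x$. Otherwise $\theta'=\theta+1-\frac a2<1$, and $\min\{x,y\}\le x^{\theta'}y^{1-\theta'}$ gives $n(x)\lsm x^{\theta'}$. This process stops after finitely many steps.
\end{proof}

\subsection{Rigidity}

\begin{lem}\label{lem-rigid}
Let $u$ be an $H^s$ solution on a compact interval $J$ of positive length, with $s>\max\{1/2,s_c\}$.
\begin{enumerate}
\item If $b<p+1$ and $u(t,0)=0$ for all $t\in J$, then $u$ is odd.
\item If $|u|\lsm|x|^\theta$ on $J\times\R$ for some $\theta>\max\{1,\gamma_c\}$, then $u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a test function $\eta$ in the interior of $J$, let $U(x)=\int\eta(t)u(t,x)\dd t$. The equation gives $U''\in L^1_{\rm loc}$, so $U\in C^1$. Consequently, cutting or reflecting $u$ along $x=0$ creates no boundary term in the equation, provided that the same operation keeps every such $U$ in $C^1$.

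(1) Take $\gamma$ and $a$ as in case (B). Since $U(0)=0$, the odd functions $u_\pm(t,x)=\sgn(x)\,u(t,\pm|x|)$ solve the equation in distributions. Since $u(t,0)=0$, they belong to $L^\infty_tH^{\min\{s,1\}}_x$ and satisfy $|u_\pm|\lsm|x|^\gamma$. Lemmas \ref{lem-L2} and \ref{lem-trace} give $\|u(\cdot,x)\|_{L^2(J)}\lsm|x|$. Now let
$$w(t,x)=\one_{x>0}\big(u(t,x)+u(t,-x)\big).$$
The function $U(x)+U(-x)$ vanishes at $0$ together with its derivative. Hence
$$\cL w=\lambda\one_{x>0}\,x^{-b}\big(G(u(t,x))-G(-u(t,-x))\big),$$
so that $|\cL w|\lsm|x|^{-a}|w|$. By Lemma \ref{lem-uc}, $w=0$.

(2) Here $U(0)=U'(0)=0$. So $w=\one_{x>0}\,u(t,\pm x)$ satisfies $|\cL w|=|x|^{-b}|w|^p$. Since $b-(p-1)\theta<2$ and $w$ is bounded, Lemma \ref{lem-uc} applies again.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[\bf Proof of well-posedness]
For Theorem \ref{thm-main}(1) we use case (A). For part (2) we use case (B), which is available because $s_c<p+\frac52-b$ is equivalent to $b<p+1$. In both parts $s<s_*$.

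Fix $\frac12+\gamma<s_1<s_0<\min\{s,\rho_0\}$, and let $\|u_0\|_{H^s}\le R$. Put $M=C_{s_1}(R+1)$, with $C_{s_1}$ from \eqref{emb}, and let $u$ solve \eqref{trunc}. By Lemma \ref{lem-boot} with $\bar s=\rho_0$ and Lemma \ref{lem-space}(1), $u$ is bounded in $H^{s_0}$ and $\pd_tu$ is bounded in $H^{s_0-2}$ for $|t|\le1$. Interpolation gives
$$\|u(t)-u_0\|_{H^{s_1}}\le C(R)|t|^{(s_0-s_1)/2}.$$
Hence there is $T=T(R)>0$ such that $|u|\le M|x|^\gamma$ for $|t|<2T$. On this interval the truncation is inactive.

Lemma \ref{lem-boot} with $\bar s=s_*$ now bounds $u-S(t)u_0$ in $C([-T,T];H^{s+\delta})$ by a constant $C(R)$. The nonlinearity is locally integrable, by Lemma \ref{lem-trace} in case (B). So $u$ is an $H^s$ solution. Interpolating the $H^{s+\delta}$ bound with \eqref{L2lip}, we obtain
$$\|u-\tilde u\|_{C([-T,T];H^s)}\le\|u_0-\tilde u_0\|_{H^s}+C(R)\|u_0-\tilde u_0\|_{L^2}^{\delta/(s+\delta)}.$$
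Uniqueness follows from Lemma \ref{lem-L2}, once we know that in part (2) every $H^s$ solution is odd. This is shown in the last proof below.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-exp}]
The function $x^2\Theta$ is even or odd, is homogeneous of degree $\nu+2$, and is not a polynomial. Away from the origin, its Fourier transform therefore has modulus $c_0|\xi|^{-\nu-3}$ with $c_0>0$. The Fourier transform of $(1-\chi)x^2\Theta$ decreases rapidly at infinity. Thus
\begin{equation}\label{Psi}
|\widehat\Psi(\xi)|=(c_0+o(1))|\xi|^{-s_*-1/2}\qquad\text{as }|\xi|\to\infty,
\end{equation}
and in particular $\Psi\in B^{s_*}_{2,\infty}$.

(1) After shrinking $I$, we may assume that $|u|\le M|x|^\gamma$ and that $u$ solves \eqref{trunc}. By Lemma \ref{lem-boot}, $u\in X^\sigma_{\rm loc}(I)$ for all $\sigma<s_*$. By Lemma \ref{lem-space}(2), $\pd_tu\in L^\infty_{\rm loc}(I;H^{\sigma-2})$. Since $s_*>\frac32$, interpolation shows that $\kappa$ is locally H\"older continuous. Hence $c(t)=\lambda e^{-t}G(\eta(t)\kappa(t))$ belongs to $C^\alpha(\R)$ for some $\alpha\in(0,1)$.

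We have $\Psi''-\chi\Theta\in C_c^\infty$. So Lemma \ref{lem-space}(3) gives
$$F=c(t)(\pd_x^2+i)\Psi+F_1,\qquad F_1\in L^\infty_tH^{s_*-2+\delta}_x.$$
By Lemma \ref{lem-nf}, for $N\ge4$ the spatial Fourier transform of $P_NQ_{\le N/4}\cR(F-F_1)$ is
$$\widehat{P_N\Psi}(\xi)\,(i-\xi^2)\int k_\xi(t')c(t-t')\dd t'=\widehat{P_N\Psi}(\xi)\big(c(t)+O(N^{-2\alpha})\big).$$
Apply Lemma \ref{lem-nf} to $F_1$, and Lemma \ref{lem-time} with $\sigma=s_*-\delta_2/2$ to $Q_{>N/4}v$. We find
$$\|P_N(v-c\Psi)\|_{L^\infty_tL^2_x}\lsm N^{-s_*}\big(N^{-2\alpha}+N^{-\delta}+N^{-\delta_2/2}\big).$$
Thus $v-c\Psi\in C(\R;H^{s_*+\delta})$ for a smaller $\delta>0$. Inserting this into \eqref{rep} proves (1).

(2) Let $z_t=G(\kappa(t))$. By (1) and \eqref{Psi}, $u(t)\in H^{s_*}$ if and only if
$$\int_1^\infty\big|z_t-e^{-it\xi^2}z_0\big|^2\frac{\dd\xi}\xi<\infty.$$
For $t\ne0$, the integral over $[1,L]$ equals $(|z_t|^2+|z_0|^2)\log L+O(1)$. This proves (2).

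(3) Suppose that $\kappa$ vanishes on a compact interval $J$ of positive length. In case (A), $u$ is odd on $J$ by Lemma \ref{lem-rigid}(1). Since $-u(t,-x)$ is also a solution, uniqueness shows that $u$ is odd on $I$. In case (B), $u$ is bounded in $H^\sigma$ on $J$ for some $\sigma>\frac32$, and $u=\pd_xu=0$ at $x=0$. So $|u|\lsm|x|^\theta$ for some $\theta>1>\gamma_c$. By Lemma \ref{lem-rigid}(2) and uniqueness, $u=0$ on $I$.
\end{proof}

\begin{proof}[\bf Proof of non-existence]
Let $u$ be an $H^s$ solution on $[0,T]$, with parameters as in part (2) or part (3) of Theorem \ref{thm-main}.

Suppose first that $b<p+1$. We claim that $u(t,0)=0$ on $[0,T]$. If $b\ge1$, this follows from the continuity of $u$ and the local integrability of $|x|^{-b}|u|^p$. If $b<1$, then $s\ge\frac52-b$, and $u(t)\in H^s$ for every $t$ by weak continuity. The claim then follows from Theorem \ref{thm-exp}(2) in case (A), with initial time $T/2$. By Lemma \ref{lem-rigid}(1), $u$ is odd. This completes the proof of part (2). In part (3) we next apply Theorem \ref{thm-exp} in case (B). Its second assertion gives $\pd_xu(t,0)=0$ on $(0,T)$, and its third gives $u=0$.

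It remains to prove part (3) when $b\ge p+1$, that is, when $\gamma_c\ge1$. Choose $\theta$ with $\gamma_c<\theta<\min\{s-\frac12,\lfloor\gamma_c\rfloor+1\}$. By Sobolev embedding,
$$u(t,x)=\sum_{0\le j\le\gamma_c}c_j(t)x^j+O(|x|^\theta)$$
uniformly in $t$, with continuous $c_j$. Suppose that some $c_j$ is not identically zero, and take the least such $j$. As $\epsilon\to0$, the functions $u_\epsilon(t,x)=\epsilon^{-j}u(t,\epsilon x)$ converge locally uniformly to $c_j(t)x^j$. They satisfy
$$\epsilon^{(p-1)(\gamma_c-j)}\big(i\epsilon^2\pd_tu_\epsilon+\pd_x^2u_\epsilon\big)=\lambda|x|^{-b}G(u_\epsilon).$$
We pass to the limit in distributions on $\{x>0\}$. If $j<\gamma_c$, we get $G(c_j)=0$, a contradiction. If $j=\gamma_c$, we get
$$j(j-1)c_j=\lambda|c_j|^{p-1}c_j.$$
This forces $\lambda=1$ and $\gamma_c\in\{2,3,\dots\}$, which is excluded. Hence $|u|\lsm|x|^\theta$, and $u=0$ by Lemma \ref{lem-rigid}(2). Theorem \ref{thm-main} is proved.
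\end{proof}

\end{document}
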